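\documentclass[10pt,leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ud}{u_\delta}
\newcommand{\od}{\omega_\delta}
\newcommand{\usub}{\underline u}

\begin{document}
\title{A comparison argument for the superposition\\ of abelian Higgs vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Macr\`i, Nolasco and Ricciardi
on self-dual abelian Higgs vortices with infinitely many prescribed vortex points.
The sum of the radial vortices is a supersolution. The same sum, dilated and
lowered by exponentially small amounts, is a subsolution.
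Existence and the approximate superposition rule follow together,
with no cut-off functions and no analysis of the linearized operator.
\end{abstract}

{\small
\noindent\textsc{Key Words:} Abelian Higgs model, superposition rule, sub- and supersolutions

\noindent\textsc{MSC 2020 Subject Classification:} Primary 35J61; Secondary 35B51, 81T13
\par}

\section{Introduction}
\label{sec:intro}
Static self-dual abelian Higgs vortices in the plane are governed by the energy density
\[
\mathcal E_\delta(A,\phi)=\delta^2|\mathrm dA|^2+|(\mathrm d-iA)\phi|^2
+\frac{1}{4\delta^2}\left(|\phi|^2-1\right)^2
\]
of a real one-form $A$ and a complex field $\phi$; the parameter $\delta>0$ measures the
size of a vortex core. If $\phi$ vanishes at the points $p_j$ with multiplicities
$m_j\in\N=\{1,2,\dots\}$, the self-duality equations reduce to a single equation
for $u=\ln|\phi|^2$, understood in the sense of distributions:
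\begin{equation}
\label{eq:main}
-\Delta u=\delta^{-2}(1-\e^u)-\mu\quad\text{in }\R^2,
\qquad\mu:=4\pi\sum_jm_j\delta_{p_j}.
\end{equation}

For finitely many vortex points, \eqref{eq:main} was solved for every $\delta$ by
Taubes~\cite{JaffeTaubes,Taubes}. Doubly periodic configurations were treated by
Wang and Yang~\cite{WangYang}, and compact surfaces in \cite{Bradlow,GarciaPrada}; see
\cite{HongJostStruwe} for the limit $\delta\to0^+$.
In the periodic case $\delta$ has to be small: integrating \eqref{eq:main} over a unit cell
gives $4\pi\delta^2\sum m_j<1$, the sum being taken over the cell.

Macr\`i, Nolasco and Ricciardi~\cite{MNR,MNR2} allowed any sequence of vortex points with
\begin{equation}
\label{eq:constraints}
d:=\inf_{j\ne k}|p_j-p_k|>0,\qquad m:=\sup_{j\in\N}m_j<+\infty,
\end{equation}
and found, for small $\delta$, a solution exponentially close to a sum of radial vortices.
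They adapt Angenent's shadowing lemma~\cite{Angenent}.
This requires the non-degeneracy of the radial vortices, a partition of unity with
associated uniformly local Sobolev spaces, a uniformly bounded inverse for the
linearized operator, and a contraction argument.
The method was extended to other self-dual models in \cite{MacriNolasco},
and it is the only proof of their theorem that we know of.

The purpose of this note is to replace these steps by a pair of explicit barriers.
For $N\in\N$, let $U_N$ be the radial solution of
\begin{equation}
\label{eq:radial}
-\Delta U_N=1-\e^{U_N}-4\pi N\delta_0\quad\text{in }\R^2,
\qquad U_N\to0\quad\text{as }|x|\to+\infty.
\end{equation}
By \cite{Taubes} and \cite[Chapter~III]{JaffeTaubes}, it exists, it is unique, and
$U_N-2N\ln|x|$ is smooth on $\R^2$. We assume nothing else from vortex theory.
The result to be proved is the following.

\begin{thm}[{\cite[Theorem~1.1]{MNR}}]
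\label{thm:main}
Assume \eqref{eq:constraints}. There is $\delta_1=\delta_1(d,m)>0$ such that, for
$0<\delta<\delta_1$, equation \eqref{eq:main} has a solution of the form
\begin{equation}
\label{eq:superposition}
\ud(x)=\sum_{j\in\N}U_{m_j}\left(\frac{|x-p_j|}{\delta}\right)+\od(x),
\qquad\|\od\|_\infty\le C\e^{-c/\delta},
\end{equation}
with $C,c>0$ independent of $\delta$. This solution is doubly periodic if the
vortex configuration is. Moreover:
\begin{enumerate}
\item[(i)] $0\le\e^{\ud}<1$, and the zero set of $\e^{\ud}$ is $P:=\{p_j:j\in\N\}$;
\item[(ii)] for each compact $K\subset\R^2\setminus P$ there are $C_K,c_K>0$ with
$\sup_K(1-\e^{\ud})\le C_K\e^{-c_K/\delta}$ as $\delta\to0^+$;
\item[(iii)] $\delta^{-2}(1-\e^{\ud})\to\mu$ in the sense of distributions as $\delta\to0^+$.
\end{enumerate}
\end{thm}

Periodicity of the configuration includes the multiplicities; that is, $\mu$ is
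$\Z^2$-invariant. Our proof also shows that $\od\le0$, and that one may take
$c=d/8$ and $C=C(m)$.

The idea is as follows. The sum in \eqref{eq:superposition} is a supersolution,
because $1-\prod a_j\le\sum(1-a_j)$ for $a_j\in[0,1]$.
It fails to be a solution by at most an exponentially small number $\eta$.
If we replace $\delta$ by $\delta\sqrt{1+\eta}$ in the sum and subtract $\ln(1+\eta)$,
the Dirac masses do not change and the defect is absorbed, so that we have a subsolution.
The distance between the two barriers is then a bound for $\od$.

The closest precedent we know is in Li and Orriols~\cite[proof of Lemma~2.6]{LiOrriols},
who bound a solution of finite total degree $Q$ from below by a sum of
degree one vortices dilated by the factor $\sqrt Q$.
In our setting the total degree is infinite and the factor must be exponentially close to $1$;
the additive constant and the separation of the vortices make this possible.
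The passage from barriers to a solution is the classical monotone
iteration~\cite{Sattinger}, used for vortex equations in, e.g.,
\cite{CaffarelliYang,SpruckYang}.

Section~\ref{sec:single} recalls two properties of $U_N$, and Section~\ref{sec:sums}
estimates sums of radial solutions. The barriers and the solution are constructed in
Section~\ref{sec:comparison}, and the theorem is deduced in Section~\ref{sec:proof}.
From now on $C$ stands for positive constants that depend only on $m$.

\section{Single vortex solutions}
\label{sec:single}
We regard $U_N$ as a function of $r=|x|$. The following facts are well known
(see \cite[Chapter~III]{JaffeTaubes} and \cite[(2.37)]{Ohashi}); we prove them for completeness.

\begin{lemma}
\label{lem:radial}
Let $1\le N\le m$. Then:
\begin{enumerate}
\item[(i)] $U_N(r)<0$ and $0\le rU_N'(r)\le2N$ for $r>0$;
\item[(ii)] $|U_N(r)|\le C\e^{-r/2}$ for $r\ge1$.
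\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $U=U_N$, so that $(rU')'=r(\e^U-1)$ for $r>0$. This equation excludes a positive
maximum, hence $U\le0$. At a zero of $U$ we would also have $U'=0$, forcing $U\equiv0$.
Thus $U<0$, and $rU'$ decreases from its limit $2N$ at $r=0$. It is never negative, since
otherwise $U\to-\infty$ as $r\to+\infty$.

(ii) Choose $R\ge1$ so that $V=-U\le1$ for $r\ge R$. There
$\Delta V=1-\e^{-V}\ge V/4$, while $\Delta\e^{-r/2}\le\e^{-r/2}/4$.
Hence $V-\e^{(R-r)/2}$ has no positive maximum in $r>R$. It is nonpositive at $r=R$ and
tends to $0$ at infinity, so $V\le\e^{(R-r)/2}$ for $r\ge R$. Finally, $V$ is bounded on $[1,R]$.
\end{proof}

\section{Sums of single vortex solutions}
\label{sec:sums}
For $0<s\le d/2$ we set
\[
u_{j,s}(x)=U_{m_j}\left(\frac{|x-p_j|}{s}\right),\qquad
S_s=\sum_{j\in\N}u_{j,s},\qquad
H_s=\sum_{j\in\N}\left(1-\e^{u_{j,s}}\right),
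\]
with the convention $\e^{-\infty}=0$ at the vortex points.
Given $x\in\R^2$, we always denote by $p_k$, $k=k(x)$, a point of $P$ nearest to $x$.

\begin{lemma}
\label{lem:tail}
There is $C_0=C_0(m)>0$ such that
\begin{equation}
\label{eq:tail}
\sum_{j\ne k}|u_{j,s}(x)|\le C_0\,\e^{-d/(4s)}\qquad\text{for all }x\in\R^2.
\end{equation}
Moreover $S_s,H_s\in L^1_{\mathrm{loc}}(\R^2)$ and, in the sense of distributions,
\begin{equation}
\label{eq:S}
-\Delta S_s=s^{-2}H_s-\mu.
\end{equation}
\end{lemma}

\begin{proof}
The open discs of radius $d/2$ about the $p_j$ are disjoint. Hence $|x-p_j|\ge d/2$ for
$j\ne k$ and, comparing areas, at most $(n+2)^2$ of the $p_j$ satisfy
$nd/2\le|x-p_j|<(n+1)d/2$. For $n\ge1$, Lemma~\ref{lem:radial}(ii) bounds their total
contribution by
\[
C(n+2)^2\e^{-nd/(4s)}\le C(n+2)^2\e^{-(n-1)/2}\,\e^{-d/(4s)}.
\]
Summing over $n$ gives \eqref{eq:tail}. Since $0\le1-\e^t\le|t|$ for $t\le0$, the same bound
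shows that the remainders of both series tend to $0$ uniformly on bounded sets.
We may therefore add the equations
$-\Delta u_{j,s}=s^{-2}(1-\e^{u_{j,s}})-4\pi m_j\delta_{p_j}$ to obtain \eqref{eq:S}.
\end{proof}

\section{The comparison argument}
\label{sec:comparison}
Let
\[
\eta=C_0\,\e^{-d/(8\delta)},\qquad\sigma=\delta\sqrt{1+\eta},
\]
and fix $\delta_1=\delta_1(d,m)\in(0,d/4]$ so that $\eta\le1$ for $0<\delta<\delta_1$.
For such $\delta$ we have $\delta<\sigma\le2\delta\le d/2$. In particular,
the sum in \eqref{eq:tail} is at most $\eta$ both for $s=\delta$ and for $s=\sigma$.

\begin{prop}
\label{prop:omega}
For $0<\delta<\delta_1$ there is a continuous function $\od$ with
\[
-(m+2)\eta\le\od\le0
\]
such that $S_\delta+\od$ solves \eqref{eq:main}.
Every translation that preserves $\mu$ preserves $S_\delta$ and $\od$.
\end{prop}

The barriers are $S_\delta$ and
\[
\usub=S_\sigma-\ln(1+\eta).
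\]
By \eqref{eq:S}, they satisfy
\begin{equation}
\label{eq:barriers}
\delta^2(-\Delta S_\delta+\mu)=H_\delta,\qquad
\delta^2(-\Delta\usub+\mu)=\frac{H_\sigma}{1+\eta}.
\end{equation}
Thus part (i) of the next lemma says that $S_\delta$ is a supersolution and $\usub$ is a subsolution.

\begin{lemma}
\label{lem:barriers}
On $\R^2\setminus P$ we have:
\begin{enumerate}
\item[(i)] $H_\delta\ge1-\e^{S_\delta}$ and $H_\sigma/(1+\eta)\le1-\e^{\usub}$;
\item[(ii)] $0\le S_\delta-\usub\le(m+2)\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $s=\delta$ and $s=\sigma$,
\begin{equation}
\label{eq:H}
1-\e^{S_s}\le H_s\le1-\e^{S_s}+\eta.
\end{equation}
The left inequality is $1-\prod a_j\le\sum(1-a_j)$ with $a_j=\e^{u_{j,s}}\in[0,1]$.
For the right one, the $k$-th term of $H_s$ is at most $1-\e^{S_s}$ because
$S_s\le u_{k,s}$, and the other terms add up to at most $\eta$ by \eqref{eq:tail}.
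This gives the first claim, and also
\[
\frac{H_\sigma}{1+\eta}\le1-\frac{\e^{S_\sigma}}{1+\eta}=1-\e^{\usub}.
\]

(ii) We write
\[
S_\delta-\usub=(u_{k,\delta}-u_{k,\sigma})
+\sum_{j\ne k}(u_{j,\delta}-u_{j,\sigma})+\ln(1+\eta).
\]
All terms are nonnegative, since $U_N'\ge0$. The first is at most
$2m\ln(\sigma/\delta)\le m\eta$, since $U_N'(r)\le2m/r$.
The sum is at most $\sum_{j\ne k}|u_{j,\sigma}|\le\eta$, and the last term is at most $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:omega}]
By \eqref{eq:barriers}, for bounded $\omega$ the function $S_\delta+\omega$ solves
\eqref{eq:main} if and only if
\[
(1-\delta^2\Delta)\omega=f(\cdot,\omega),\qquad
f(x,t):=t+1-H_\delta(x)-\e^{S_\delta(x)+t}.
\]
Since $S_\delta\le0$, the function $f$ is nondecreasing in $t\le0$; by \eqref{eq:H}, it is
bounded when $t$ is bounded. The Bessel kernel
\[
G(x)=\int_0^\infty\frac{\e^{-t-|x|^2/(4\delta^2t)}}{4\pi\delta^2t}\,\mathrm dt
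\]
is positive and integrable, with Fourier transform $(1+\delta^2|\xi|^2)^{-1}$. So for
$v,g\in L^\infty(\R^2)$ the equation $(1-\delta^2\Delta)v=g$ is equivalent to $v=G*g$.
We therefore seek a fixed point of
\[
T\omega=G*f(\cdot,\omega),
\]
a map which preserves the order of bounded nonpositive functions.

Let $w=\usub-S_\delta$. By Lemma~\ref{lem:barriers} and \eqref{eq:barriers}, we have
$-(m+2)\eta\le w\le0$ and
\[
f(\cdot,0)\le0,\qquad
(1-\delta^2\Delta)w=w+\frac{H_\sigma}{1+\eta}-H_\delta\le f(\cdot,w).
\]
All these functions are bounded, so convolution with $G$ gives $T0\le0$ and $w\le Tw$ a.e.
By induction, $w\le T^{n+1}0\le T^n0\le0$ a.e.\ for every $n$. By dominated convergence,
$\od=\lim_nT^n0$ is a fixed point of $T$. Being the convolution of an integrable function
with a bounded one, it is continuous, and so it obeys the stated bounds everywhere.

A translation that preserves $\mu$ permutes the terms of $S_\delta$ and of $H_\delta$.
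It thus preserves $S_\delta$, $f$, each $T^n0$, and $\od$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}
Let $\ud=S_\delta+\od$. Proposition~\ref{prop:omega} gives existence, periodicity and
\eqref{eq:superposition}. Together with \eqref{eq:tail}, it also gives
\begin{equation}
\label{eq:nearest}
u_{k,\delta}(x)-(m+3)\eta\le\ud(x)\le u_{k,\delta}(x)<0\qquad\text{for all }x\in\R^2.
\end{equation}

(i) This follows from \eqref{eq:nearest}, since $u_{k,\delta}(x)=-\infty$ exactly when $x\in P$.

(ii) Let $\rho=\mathrm{dist}(K,P)>0$. For $\delta\le\rho$, \eqref{eq:nearest} and
Lemma~\ref{lem:radial}(ii) yield
\[
1-\e^{\ud}\le|\ud|\le C\e^{-\rho/(2\delta)}+C\e^{-d/(8\delta)}\qquad\text{on }K.
\]

(iii) The last estimate shows that $\ud\to0$ pointwise on $\R^2\setminus P$.
Since $U_N$ is negative and nondecreasing, $|\ud|\le|S_{\delta_1}|+m+2\in L^1_{\mathrm{loc}}(\R^2)$.
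Hence $\ud\to0$ in $L^1_{\mathrm{loc}}(\R^2)$, and
$\delta^{-2}(1-\e^{\ud})-\mu=-\Delta\ud\to0$ in the sense of distributions.
\qed

\begin{rem}
Our $\ud$ is the same solution as the one constructed in \cite{MNR}. Indeed, suppose that $\ud+z$
solves \eqref{eq:main} with $z$ bounded. Then $\delta^2\Delta z=\e^{\ud}(\e^z-1)$, so
$z^2$ is a bounded subharmonic function on $\R^2$. By Liouville's theorem it is constant.
So is $z$, which is continuous, and the equation gives $z=0$.
\end{rem}

\begin{thebibliography}{99}
\small
\bibitem{Angenent}
S.~Angenent, The shadowing lemma for elliptic PDE, in \emph{Dynamics of Infinite Dimensional
Systems}, NATO ASI Ser.~F \textbf{37}, Springer, Berlin, 1987, 7--22.

\bibitem{Bradlow}
S.~B.~Bradlow, Vortices in holomorphic line bundles over closed K\"ahler manifolds,
\emph{Comm. Math. Phys.} \textbf{135} (1990), 1--17.

\bibitem{CaffarelliYang}
L.~A.~Caffarelli and Y.~Yang, Vortex condensation in the Chern--Simons Higgs model:
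an existence theorem, \emph{Comm. Math. Phys.} \textbf{168} (1995), 321--336.

\bibitem{GarciaPrada}
O.~Garc\'ia-Prada, A direct existence proof for the vortex equations over a compact Riemann
surface, \emph{Bull. London Math. Soc.} \textbf{26} (1994), 88--96.

\bibitem{HongJostStruwe}
M.-C.~Hong, J.~Jost and M.~Struwe, Asymptotic limits of a Ginzburg--Landau type functional, in
\emph{Geometric Analysis and the Calculus of Variations}, International Press, Cambridge, MA,
1996, 99--123.

\bibitem{JaffeTaubes}
A.~Jaffe and C.~Taubes, \emph{Vortices and Monopoles}, Birkh\"auser, Boston, 1980.

\bibitem{LiOrriols}
Y.~Li and G.~Orriols, Abelian Higgs vortices near a minimal surface with multiplicity,
arXiv:2612.13682 (2026).

\bibitem{MacriNolasco}
M.~Macr\`i and M.~Nolasco, Uniqueness of topological solutions for a class of self-dual vortex
theories, \emph{Proc. Roy. Soc. Edinburgh Sect.~A} \textbf{137} (2007).

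\bibitem{MNR}
M.~Macr\`i, M.~Nolasco and T.~Ricciardi, A shadowing lemma for abelian Higgs vortices,
arXiv:math/0412025 (2004).

\bibitem{MNR2}
M.~Macr\`i, M.~Nolasco and T.~Ricciardi, Asymptotics for selfdual vortices on the torus and on
the plane: a gluing technique, \emph{SIAM J. Math. Anal.} \textbf{37} (2005), 1--16.

\bibitem{Ohashi}
K.~Ohashi, Small winding-number expansion: vortex solutions at critical coupling,
arXiv:1507.06130 (2015).

\bibitem{Sattinger}
D.~H.~Sattinger, Monotone methods in nonlinear elliptic and parabolic boundary value problems,
\emph{Indiana Univ. Math. J.} \textbf{21} (1972), 979--1000.

\bibitem{SpruckYang}
J.~Spruck and Y.~Yang, Topological solutions in the self-dual Chern--Simons theory: existence and
approximation, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{12} (1995), 75--97.

\bibitem{Taubes}
C.~H.~Taubes, Arbitrary $N$-vortex solutions to the first order Ginzburg--Landau equations,
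\emph{Comm. Math. Phys.} \textbf{72} (1980), 277--292.

\bibitem{WangYang}
S.~Wang and Y.~Yang, Abrikosov's vortices in the critical coupling,
\emph{SIAM J. Math. Anal.} \textbf{23} (1992), 1125--1140.
\end{thebibliography}
\end{document}
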